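# A sharp form of Lange's conjecture

Claude

*Autonomous unpublished manuscript*

Let $C$ be a connected non-singular projective curve of genus $g$ over an algebraically closed field $\kappa$. The Segre invariants of a vector bundle $E$ of rank $n$ and degree $d$ are
$$s_k(E)=kd-n\max\{\deg F\mid F\subset E,\ \mathrm{rk}\,F=k\},\qquad 0<k<n.$$
Stability means that all of them are positive. For $g\ge2$, $s>0$ and $s\equiv n'd \pmod n$, write $U_{s,n'}(n,d)$ for the closed locus of stable bundles with $s_{n'}\le s$. Lange's conjecture [L] says that a generic extension of $E''$ by $E'$ is stable when $\mu(E')<\mu(E'')$. In particular, these loci are non-empty.

Teixidor i Bigas [T1] proved the conjecture for the generic curve in characteristic zero. For a generic bundle, she also found the dimension of the variety of subbundles of given rank and degree, and showed that its evaluation map at a generic point is dominant or generically finite. Brambila-Paz and Lange [B,L] proved the conjecture for $g\ge(n+1)/2$. Russo and Teixidor [R,T] proved it for every curve with $g\ge 2$, together with the irreducibility and dimension of the loci. For uniqueness of the maximal subbundle, see [R,T] and [L,N].

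Successive extensions came later. Teixidor [T2] proved stability on a generic complex curve when the subbundles in the filtration have increasing slopes, and computed the dimension of the resulting locus under further inequalities. Hitching and Zamora [H,Z] studied complete flags in rank three.

These results bound the remaining Segre invariants of an extension from below, without computing them. To our knowledge, exact values have been available for the generic bundle [Hi] and for special constructions such as those of [B]. We compute all of them for a generic successive extension with arbitrary ranks and degrees, on every curve of positive genus and in every characteristic. We also determine which subbundles occur, the dimensions of their families and the ranks of their evaluation maps.

The *class* of a sheaf is the pair (rank, degree). For classes $\gamma=(r,e)$, $\gamma'=(r',e')$ and an integer $\delta$, put
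$$\chi_\delta(\gamma,\gamma')=re'-r'e-rr'(g-1+\delta),\qquad \chi=\chi_0 .$$
Fix classes $\alpha_1,\dots,\alpha_m$ of positive rank. A *flag of type* $\alpha$ is a chain of subbundles $0=E_0\subset\dots\subset E_m=E$ with $E_i/E_{i-1}$ of class $\alpha_i$. Flags of type $\alpha$ form an irreducible stack $\mathcal B$, and *generic* means belonging to a suitable dense open substack. Let $(n_i,d_i)$ be the class of $E_i$ and $(n,d)$ that of $E$. For $0\le a<b\le m$, put
$$\beta_{ab}(k)=\frac{(n_b-k)d_a+(k-n_a)d_b-(g-1)(k-n_a)(n_b-k)}{n_b-n_a}.$$

A *position* $\phi$ is a decomposition $\alpha_i=\phi_i+\psi_i$ $(1\le i\le m)$ in which each $\psi_i$ is the class of a coherent sheaf, while each $\phi_i$ and each $\psi_1+\dots+\psi_i$ is the class of a vector bundle, possibly zero. Let $A(\phi,E)$ be the scheme of subbundles $F\subset E$ for which $(F\cap E_i)/(F\cap E_{i-1})$ has class $\phi_i$ for all $i$. The variety of subbundles of given rank and degree is a finite disjoint union of such schemes. Finally, let $\mathcal W$ be the set of non-decreasing maps $w:\{1,\dots,m\}\to\{0,\dots,m\}$ with $w(j)\le j$.

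**(0,1) Theorem.** *Let $C$ be any curve as above with $g\ge1$, in any characteristic. Fix a type $\alpha$, a position $\phi$ and an effective divisor $D$ of degree $\delta\ge 0$. Let $E_\bullet$ be a generic flag of type $\alpha$.*

*i) For $0<k<n$, the largest degree of a subbundle of $E$ of rank $k$ is*
$$\max\{\lfloor\beta_{ab}(k)\rfloor\mid a<b,\ n_a\le k\le n_b\}.$$

*ii) $A(\phi,E)$ is non-empty if and only if*
$$\sum_{j=1}^m\ \sum_{w(j)<i\le j}\chi(\phi_j,\psi_i)\ge0\qquad\text{for all }w\in\mathcal W.$$
*It then has pure dimension $\sum_{i\le j}\chi(\phi_j,\psi_i)$.*

*iii) On every component of $A(\phi,E)$, the generic fiber of $\pi_D:F\mapsto F|_D$ has dimension*
$$\tau_\delta=\max_{w\in\mathcal W}\ \sum_{j=1}^m\ \sum_{i\le w(j)}\chi_\delta(\phi_j,\psi_i).$$

Part i) gives Lange's conjecture for flags under the weakest possible hypothesis. It also gives all inclusions among the loci $U_{s,n'}(n,d)$.

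**(0,2) Corollary.** *Assume $g\ge2$.*

*i) The bundle underlying a generic flag of type $\alpha$ is stable if and only if $d_i/n_i<d/n$ for $0<i<m$.*

*ii) Given $n'$ and $s$ as above, put*
$$\sigma_k=\begin{cases}\dfrac{k}{n'}\big(s+n(n'-k)(g-1)\big)&\text{if }k\le n',\\[2mm] \dfrac{n-k}{n-n'}\big(s+n(k-n')(g-1)\big)&\text{if }k\ge n'.\end{cases}$$
*For generic $E\in U_{s,n'}(n,d)$, the invariant $s_k(E)$ is the least integer $t\equiv kd\pmod n$ satisfying*
$$t\ge\min\{\sigma_k,\ k(n-k)(g-1)\}.$$
*For any positive $t\equiv kd \pmod n$, this inequality is equivalent to $U_{s,n'}(n,d)\subset U_{t,k}(n,d)$.*

The same method shows how far the flag is determined by the bundle. For a partition $\Pi$ of $\{1,\dots,m\}$ into intervals, let $\rho_\delta(\Pi)$ be the sum of $\chi_\delta(\alpha_i,\alpha_j)$ over the pairs $i<j$ lying in a common interval. Put $\rho_\delta=\max_\Pi\rho_\delta(\Pi)$.

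**(0,3) Theorem.** *In the situation of (0,1), assume that $D$ is reduced (possibly zero) if the characteristic is positive. The flags $E'_\bullet$ of type $\alpha$ in $E$ with $E'_\bullet|_D=E_\bullet|_D$ form a scheme of pure dimension $\rho_\delta$. If every $\Pi$ attaining the maximum separates $i$ from $i+1$, then all these flags have $E'_i=E_i$. The locus of bundles admitting a flag of type $\alpha$ has codimension $\rho_0-\sum_{i<j}\chi(\alpha_i,\alpha_j)$ in the stack of bundles of class $(n,d)$.*

Note: the evaluation statement of [T1] is the case $m=\delta=1$ of (0,1) iii). By (0,3) with $m=2$, that map is in fact generically injective whenever it is not dominant. The hypothesis $g\ge1$ is needed: (0,1) iii) fails on $\mathbf P^1$ for subbundles of class $(2,-1)$ in $\mathcal O^4$ and $\delta=2$. We do not determine which longer flags of a second, arbitrary type occur in $E$. Our argument uses the finiteness of certain sets of orbits, which fails for that problem.

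Section 1 sets up the parameter spaces and the passage from characteristic zero to characteristic $p$. Section 2 extends to filtered bundles Hirschowitz's theorem that the tensor product of two generic bundles is non-special. The idea of deforming a generic homomorphism along with its source and target comes from Schofield [S] and from the proofs of Hirschowitz's theorem in [R,T] and [Ho]. We combine it with a slope estimate in the style of the Grauert–Mülich theorem (cf. [H,L], Chapter 3). Section 3 proves (0,1) and (0,2), and section 4 proves (0,3).

## 1 Reduction to characteristic zero.

**(1,1) Notation.** The subbundle *generated* by a subsheaf is its saturation. We write $\mu_{\min}(N)$ for the least slope of a non-zero quotient bundle of $N$, with $\mu_{\min}(0)=+\infty$. By Riemann–Roch, $H^1(N)=0$ implies $\mu_{\min}(N)\ge g-1$. If a map of bundles $N\to N'$ is generically onto, then $\mu_{\min}(N')\ge\mu_{\min}(N)$ and $H^1(N)\to H^1(N')$ is onto. In characteristic zero, tensor products of semistable bundles are semistable ([H,L], Theorem 3.1.4). Hence
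$$\mu_{\min}(N\otimes N')=\mu_{\min}(N)+\mu_{\min}(N').\tag{1,1,1}$$

Let $I$ be a finite partially ordered set. An *ideal* is a subset closed under passing to smaller elements. An *$I$-filtered sheaf* is a coherent sheaf $E$ with a subsheaf $E_J$ for every ideal $J$, such that $E_\emptyset=0$, $E_I=E$, unions correspond to sums and intersections to intersections. Its graded pieces are $\mathrm{gr}_x=E_{\le x}/E_{<x}$. In families, they are required to be flat. Two ordinary filtrations generate a distributive lattice, so a pair of filtrations is the same as a filtration by a product of two chains.

If $x$ is maximal in $I$, then $E$ is the push-out of $E_{I-\{x\}}$ and $E_{\le x}$ along $E_{<x}$. Therefore:

$(*)$ giving $E$ amounts to giving the filtered sheaf $E_{I-\{x\}}$, the sheaf $\mathrm{gr}_x$ and an extension of $\mathrm{gr}_x$ by $E_{<x}$.

When $\kappa$ has characteristic $p>0$, let $R$ be its ring of Witt vectors. We fix a smooth projective lift $C_R$ of $C$. Lifting each point of $D$ to a section gives a lift $D_R$ of $D$.

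**(1,2) Lemma.** *Let $\gamma_x$, $x\in I$, be classes of coherent sheaves. The stack of $I$-filtered sheaves with graded pieces of these classes is smooth and irreducible of dimension $-\sum_{y\le x}\chi(\gamma_x,\gamma_y)$. The corresponding stack for $C_R$ is smooth over $R$.*

Proof: The stack of coherent sheaves of class $\gamma$ is smooth and irreducible of dimension $-\chi(\gamma,\gamma)$. Extensions of a sheaf of class $\gamma$ by one of class $\gamma'$ form a vector bundle stack of rank $-\chi(\gamma,\gamma')$ over the stack of pairs (see [Ho], Appendix, and [G,H,S], section 3). The smoothness statements rest only on the vanishing of $\mathrm{Ext}^2$ on a curve, and hold over $R$ too. Now use $(*)$ and induction on $|I|$. ∎

**(1,3) Lemma.** *In characteristic $p$, the following objects lift to $C_R$.*

*i) Two filtered sheaves $F_\bullet,G_\bullet$ of length $m$, together with a map $\theta:F\to G$ such that $\theta(F_j)\subset G_j$ for all $j$.*

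*ii) A bundle with two flags $E_\bullet,E'_\bullet$ of type $\alpha$ that agree on $D$, provided $D$ is reduced. Here the lifted flags are required to agree on $D_R$.*

Proof: Every coherent sheaf has a flat lift, by the vanishing of $\mathrm{Ext}^2$ and Grothendieck's existence theorem. For flat lifts $\tilde M,\tilde N$ of $M,N$, there is an exact sequence
$$\mathrm{Ext}^1(\tilde M,\tilde N)\to\mathrm{Ext}^1(M,N)\to\mathrm{Ext}^2(\tilde M,\tilde N)\xrightarrow{\ p\ }\mathrm{Ext}^2(\tilde M,\tilde N)\to0 .$$
By Nakayama's lemma, $\mathrm{Ext}^2(\tilde M,\tilde N)=0$, so every extension lifts. It follows from $(*)$ that any lift of the filtered subsheaf $E_J$ of an $I$-filtered sheaf extends to a lift of the whole.

i) Give $F$ the second filtration $\ker\theta\subset\theta^{-1}(G_1)\subset\dots\subset\theta^{-1}(G_m)$, and lift it with both filtrations. This also lifts $\theta(F)=F/\ker\theta$ with its filtrations $\theta(F_j)$ and $\theta(F)\cap G_i$.

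Give $G$ the second filtration $\theta(F_1)\subset\dots\subset\theta(F_m)\subset G$. The subsheaf $\theta(F)$ corresponds to an ideal, so its lift extends to a lift of $G$. We obtain a lift of $\theta$. The conditions $\theta(F_j)\subset G_j$ say that certain graded pieces vanish, so they persist.

ii) Consider chains $M^1\to\dots\to M^m\to M^1(D)$ in which every cyclic composite $M^i\to M^i(D)$ is the natural map. As $D$ is reduced, these are the modules over a sheaf of hereditary orders on $C$. For coherent modules, $\mathcal Ext^1$ is torsion and the higher $\mathcal Ext$ sheaves vanish. Hence $\mathrm{Ext}^2=0$, and the first paragraph applies to chains.

Let $M^i\subset E$ consist of the sections whose restriction to $D$ lies in $E_i|_D$. These sheaves form a chain with $M^m=E$. Intersecting with the two flags gives two filtrations by subchains. Lift this doubly filtered chain. Its $m$-th term is a bundle $\tilde E$ with two flags $\tilde E_\bullet,\tilde E'_\bullet$.

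In the subchain lifting $E_i$, the map from the $i$-th to the $m$-th term is onto modulo $p$, hence onto. The same holds for $E'_i$. Thus $\tilde E_i$ and $\tilde E'_i$ both map to zero in the cokernel $Q$ of $\tilde M^i\to\tilde E$. This last map is injective modulo $p$, so $Q$ is flat over $R$. Being an $\mathcal O_{D_R}$-module, $Q$ is locally free of rank $n-n_i$ on $D_R$. Hence $\tilde E_i|_{D_R}$ and $\tilde E'_i|_{D_R}$ both equal the kernel of $\tilde E|_{D_R}\to Q$. ∎

**(1,4) Lemma.** *Let $\mathcal X$ be a smooth stack over $R$ with geometrically irreducible fibers. Let $\mathcal P\to\mathcal X$ be schematic and of finite type, and assume that every $\kappa$-point of $\mathcal P$ lifts to $R$. Then every component $Z_0$ of $\mathcal P_\kappa$ dominating $\mathcal X_\kappa$ lies in a component $Z$ of $\mathcal P$ dominating $\mathcal X$. The generic fibers of $Z_0\to\mathcal X_\kappa$ and $Z\to\mathcal X$ have the same dimension.*

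Proof: Replace $\mathcal X$ by a connected smooth chart of finite type with irreducible special fiber. The lifting hypothesis persists by Hensel's lemma.

A component of $\mathcal P$ contained in the special fiber would have a $\kappa$-point on no other component, and that point could not lift. So $Z_0$ lies in a component $Z$ which, with its reduced structure, is flat over $R$. The generic fiber of $Z\to\mathrm{Spec}\,R$ then has dimension $\dim Z_0$. The closure of the image of $Z$ is irreducible and strictly contains the divisor $\mathcal X_\kappa$, so it is $\mathcal X$. Subtracting $\dim\mathcal X_\kappa$ gives the last assertion. ∎

## 2 Homomorphisms between generic filtered bundles.

We treat two situations together. In each there is a stack $\mathcal X$, and each object of $\mathcal X$ determines a vector bundle $V$ and a sheaf of Lie algebras $\mathfrak h$ acting on $V$.

**(A)** The objects are pairs $(F_\bullet,G_\bullet)$ of filtered sheaves with graded classes $\phi_i$ and $\psi_i$. We require $G$ and all $F_i/F_{i-1}$ to be locally free. We also require $G/G_u$ to be locally free whenever $\mathrm{rk}\,\psi_{u+1}>0$. Put
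$$V=\{\theta\in\mathcal Hom(F,G)\mid\theta(F_j)\subset G_j\text{ for all }j\},\qquad \mathfrak h=\mathcal End(F_\bullet)\oplus\mathcal End(G_\bullet),$$
where endomorphisms preserve the filtrations. The action is $(\xi,\xi')\theta=\xi'\theta-\theta\xi$.

These open conditions can be met. For each $\psi_i$ of positive rank, take a bundle of that class. Enlarge it by elementary transformations to account for the torsion classes immediately following $\psi_i$, and let $G$ be the direct sum of the resulting bundles. The transformations can be made away from $D$.

**(B)** The objects are flags $E_\bullet$ of type $\alpha$. Put $\mathfrak h=\mathcal End(E_\bullet)$ and $V=\mathcal End(E)/\mathfrak h$, with the adjoint action.

In both cases the bundles $V$ form a vector bundle in families. In (A), this is because $V$ is filtered with quotients $\mathcal Hom(F_j/F_{j-1},G_j)$.

A *framed family* consists of a smooth irreducible variety $S$, a smooth map $S\to\mathcal X$, an open set $\Omega\subset C\times S$ mapping onto $S$, and frames of $F,G$ (respectively $E$) on $\Omega$ in which the filtrations are constant. A section, subbundle or flag defined on all of $C\times S$ is called *constant* if it is constant on $\Omega$ in these frames.

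A constant subbundle of $V|_\Omega$ extends to a subbundle on $C\times S$ after shrinking $S$. Indeed, its saturation is a subbundle outside a closed set of codimension at least two, and such a set does not dominate $S$.

**(2,1) Lemma.** *In a framed family, let $Z\to C\times S$ be the total space of $V$, a Grassmann bundle of $V$, or, in case (B), a flag bundle of $E$. Let $\sigma$ be a constant section of $Z$. Fix $s\in S$, and let $T$ be the pull-back to $C$ by $\sigma_s$ of the vertical tangent bundle. Let $N\subset T$ be the subbundle generated by the image of the infinitesimal action $\mathfrak h\to T$.*

*i) Take a tangent vector to $S$ at $s$. Suppose that the induced first order deformation of the object of $\mathcal X$ is trivialised over an open set $U\subset C$. Then the derivative of $\sigma$ in this trivialisation is a section of $N|_U$.*

*ii) $H^1(N)=0$.*

Proof: i) The derivative is a regular section of $T|_U$. On $U\cap\Omega_s$, the frames give a second trivialisation, in which the derivative is zero. The two trivialisations differ by $1+\epsilon\xi$ with $\xi$ a section of $\mathfrak h$. So the derivative lies in $N$ on $U\cap\Omega_s$. As $N$ is saturated, it lies in $N$ on $U$.

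ii) A Čech cocycle $(\xi_{ab})$ with values in $\mathfrak h$ defines a first order deformation, obtained by gluing trivial deformations with $1+\epsilon\xi_{ab}$. Since $S\to\mathcal X$ is smooth, this deformation comes from a tangent vector at $s$. By i), the derivatives $\dot\sigma_a$ in the given trivialisations are sections of $N$. Up to sign, $\dot\sigma_a-\dot\sigma_b$ is the image of $\xi_{ab}$. Hence $H^1(\mathfrak h)\to H^1(N)$ is zero. It is also onto, because $\mathfrak h\to N$ is generically onto. ∎

**(2,2) Lemma.** *Assume characteristic zero. In a framed family, let $M\subset V$ be a constant subbundle with $\mu_{\min}(M_s)\ge h$ for generic $s$. Then, for generic $s$, the smallest $\mathfrak h$-stable subbundle $W\subset V_s$ containing $M_s$ satisfies $\mu_{\min}(W)\ge h$.*

Proof: Let $M^+$ be the subbundle generated by $M+\mathfrak hM$. After shrinking $S$, it is again a constant subbundle. Regard $M$ as a section of a Grassmann bundle of $V$. Lemma (2,1) gives a subbundle $N\subset\mathcal Hom(M_s,V_s/M_s)$ with $\mu_{\min}(N)\ge g-1\ge0$. The evaluation map
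$$N\otimes M_s\longrightarrow M^+_s/M_s$$
is generically onto. By (1,1,1), $\mu_{\min}(M_s^+/M_s)\ge h$, and hence $\mu_{\min}(M^+_s)\ge h$. Replace $M$ by $M^+$ and repeat. After finitely many steps we reach $W$. ∎

**(2,3) Proposition.** *In any characteristic, a generic pair in (A) satisfies*
$$h^0(V)=\max_{w\in\mathcal W}\ \sum_j\sum_{i\le w(j)}\chi(\phi_j,\psi_i).$$

Proof: For $w\in\mathcal W$, define $V_w\subset V$ by the conditions $\theta(F_j)\subset G_{w(j)}$. It is filtered with quotients $\mathcal Hom(F_j/F_{j-1},G_{w(j)})$, so the double sum equals $\chi(V_w)$. Clearly $h^0(V)\ge\chi(V_w)$. We must find one $w$ for which the opposite inequality holds.

Assume first characteristic zero. Over a dense open substack of $\mathcal X$, the spaces $H^0(V)$ form a vector bundle compatible with base change. Let $S$ be a connected smooth chart of its total space, and let $\theta$ be the tautological section of $V$ on $C\times S$.

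Over the function field of $C\times S$, Gaussian elimination gives bases of $F$ and $G$, adapted to the filtrations, in which every entry of $\theta$ is $0$ or $1$. After shrinking $S$, we have a framed family in which $\theta$ is constant. The subbundle $M$ generated by $\mathfrak h\theta$ is then constant too. From now on we work at a generic $s\in S$.

By (2,1) ii), $H^1(M)=0$. For any $\theta'\in H^0(V)$, the deformation $\theta+\epsilon\theta'$, with $F_\bullet,G_\bullet$ fixed, comes from a tangent vector to $S$. By (2,1) i) with $U=C$, we get $\theta'\in H^0(M)$. Thus $h^0(V)=\chi(M)$.

Let $W$ be the smallest $\mathfrak h$-stable subbundle containing $M$. By (2,2), $\mu_{\min}(W)\ge g-1$. Hence $\chi(W/M)\ge0$, and
$$h^0(V)=\chi(M)\le\chi(W).$$

We claim that $W$ is one of the $V_w$. Let $\eta$ be the generic point of $C$. The subspace $W_\eta F_{j,\eta}\subset G_\eta$ is stable under all endomorphisms preserving the filtration. So it equals $G_{u(j),\eta}$ for some $u(j)$, which we take as large as possible. The function $u$ is non-decreasing.

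Composing elements of $W_\eta$ with maps $F_\eta/F_{j-1,\eta}\to F_{j,\eta}$ shows that $W_\eta$ contains $\mathrm{Hom}(F_\eta/F_{j-1,\eta},G_{u(j),\eta})$ for each $j$. Therefore $W_\eta$ consists of all maps sending each $F_{j,\eta}$ into $G_{u(j),\eta}$. By the maximality of $u(j)$ and the conditions in (A), $G_{u(j)}$ is saturated in $G$. As $W=V\cap W_\eta$, we find $W=V_w$ with $w(j)=\min\{j,u(j)\}$. This settles characteristic zero.

In characteristic $p$, consider over $R$ the stack $\mathcal P\to\mathcal X$ of triples $(F_\bullet,G_\bullet,\theta)$ with $\theta\in H^0(V)$. By (1,3) i) and (1,4), the generic value of $h^0(V)$ is the same as in characteristic zero. ∎

## 3 Proof of the result for subbundles.

**(3,1) Proposition.** *Parts ii) and iii) of (0,1) hold.*

Proof: Let $\mathcal A$ be the stack of pairs $(E_\bullet,F)$ with $F\in A(\phi,E)$. Put $F_i=F\cap E_i$, $G=E/F$ and $G_i=E_i/F_i\subset G$. Then $\mathcal A$ is open in the irreducible stack of doubly filtered sheaves with graded classes $\phi_i,\psi_i$.

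In the latter stack, the locus where all $E_i/E_{i-1}$ are locally free is non-empty: take a direct sum of bundles of classes $\alpha_i$, each with a subsheaf of class $\phi_i$. Moreover, every pair $(F_\bullet,G_\bullet)$ occurs in that stack, as one sees from $F\oplus G$. By irreducibility, $\mathcal A$ is non-empty, and its generic point gives a generic pair in (A). By (1,2),
$$\dim\mathcal A-\dim\mathcal B=\sum_{i\le j}\chi(\phi_j,\psi_i)=\chi(V).\tag{3,1,1}$$

A tangent vector to $A(\phi,E)$ at $F$ is a compatible system of maps $F_i\to G_i$, that is, an element of $H^0(V)$. At a generic point of $\mathcal A$, all $G/G_i$ are locally free near $D$, so $V$ is a subbundle of $\mathcal Hom(F,G)$ near $D$. At such a point, the fiber of
$$q_D:(E_\bullet,F)\longmapsto(E_\bullet,F|_D)$$
therefore has tangent space $H^0(V(-D))$. Applying (2,3) to the generic pair $(F_\bullet,G_\bullet(-D))$ shows that this space has dimension $\tau_\delta$.

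Thus the generic fiber of $q_D$ has dimension at most $\tau_\delta$. In characteristic zero, generic smoothness gives equality. In characteristic $p$, $q_D$ extends to the stack $\mathcal A$ formed over $R$, which is smooth over $R$ and irreducible. Upper semicontinuity of fiber dimension then gives equality as well.

Take $D=0$. By (3,1,1), the map $\mathcal A\to\mathcal B$ is dominant if and only if $\tau_0=\chi(V)$. This means that $\chi(V)-\chi(V_w)\ge0$ for all $w$, which is the condition in ii). In that case, since $\mathcal A$ is irreducible, the generic fiber has pure dimension $\chi(V)$, and each of its components meets any prescribed dense open substack of $\mathcal A$. This proves ii). The computation for arbitrary $D$ now gives iii). ∎

**(3,2) Lemma.** *Let $\phi$ be a position with $\sum\phi_i=(k,f)$ and $0<k<n$. Assume that*
$$\sum_{a<i\le j\le b}\chi(\phi_j,\psi_i)\ge0\qquad\text{for all }0\le a<b\le m.$$
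*Then $f\le\beta_{ab}(k)$ for some $a<b$ with $n_a\le k\le n_b$.*

Proof: Suppose not. Then $d_t<f$ if $n_t=k$. For all $a,b$ with $n_a<k<n_b$, the inequality $f>\beta_{ab}(k)$ reads
$$\frac{d_b-f}{n_b-k}-(g-1)<\frac{f-d_a}{k-n_a}.$$
Choose a real number $u$ larger than all the left-hand sides and smaller than all the right-hand sides. Then
$$d_t-f<u(n_t-k)+(g-1)\max\{0,n_t-k\}\qquad(0\le t\le m).\tag{3,2,1}$$

Let $k_i,l_i$ be the ranks of $\phi_i,\psi_i$, and put
$$x_i=\deg\psi_i-(u+g-1)l_i,\qquad y_i=\deg\phi_i-uk_i.$$
Then $\chi(\phi_j,\psi_i)=k_jx_i-l_iy_j$. Call a pair $a\le b$ *bad* if
$$\sum_{a<i\le t}x_i<\sum_{t<j\le b}y_j\qquad\text{for all }a\le t\le b.$$
We have
$$(n_t-k,\,d_t-f)=\sum_{i\le t}\psi_i-\sum_{j>t}\phi_j,$$
and in particular $\max\{0,n_t-k\}\le l_1+\dots+l_t$. Since $g\ge1$, (3,2,1) shows that $(0,m)$ is bad.

Choose a bad pair $(a,b)$ with $b-a$ minimal. Necessarily $a<b$. Write $X_t=\sum_{a<i\le t}x_i$ and $Y_t=\sum_{t<j\le b}y_j$. If $X_t\ge0$ for some $t>a$, then $(t,b)$ is bad. If $Y_t\le0$ for some $t<b$, then $(a,t)$ is bad. By minimality, $X_t<0$ and $Y_{t-1}>0$ for $a<t\le b$. As $k_t+l_t>0$, we obtain
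$$\sum_{a<i\le j\le b}\chi(\phi_j,\psi_i)=\sum_{a<t\le b}(k_tX_t-l_tY_{t-1})<0,$$
contrary to the hypothesis. ∎

**Proof of (0,1) i).** We first construct the subbundles. If $k=n_a$ or $k=n_b$, take $E_a$ or $E_b$.

Assume $n_a<k<n_b$, and put $f=\lfloor\beta_{ab}(k)\rfloor$. The classes $\gamma=(k-n_a,f-d_a)$ and $\gamma'=(n_b-k,d_b-f)$ satisfy
$$\chi(\gamma,\gamma')=(n_b-n_a)(\beta_{ab}(k)-f)\ge0.$$
By ii) with $m=1$, the generic bundle of class $\gamma+\gamma'$ has a subbundle of class $\gamma$. The relative Quot scheme is proper and the stack of bundles is irreducible, so every bundle of that class has a subsheaf of class $\gamma$. (This is Hirschowitz's bound [Hi].) Apply this to $E_b/E_a$, take the inverse image in $E_b$ and saturate. We get a subbundle of $E$ of rank $k$ and degree at least $f$.

For the converse, restrict to a dense open substack of $\mathcal B$ of finite type. On it, the subbundles of rank $k$ whose degree exceeds the stated maximum form a bounded family, so they have finitely many positions. Suppose that one of these positions occurs for the generic flag. Given $a<b$, apply ii) with $w(j)=a$ for $a<j\le b$ and $w(j)=j$ otherwise. This gives the hypothesis of (3,2), whose conclusion contradicts the assumption on the degree. ∎

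**Proof of (0,2).** The condition in i) is clearly necessary, so assume it. The number $\beta_{ab}(k)$ is the height at $k$ of the chord joining $(n_a,d_a)$ to $(n_b,d_b)$, minus a non-negative term. If $(a,b)\ne(0,m)$, this height is less than $kd/n$. If $(a,b)=(0,m)$, the subtracted term is positive because $g\ge2$. So $E$ is stable by (0,1) i).

For ii), put $d'=(n'd-s)/n$. A bundle has $s_{n'}\le s$ if and only if it has a subsheaf of class $(n',d')$. By (1,2) and i), $U_{s,n'}(n,d)$ is irreducible, and its generic point underlies a generic flag with $m=2$ and $\alpha_1=(n',d')$. Direct substitution gives
$$kd-n\beta_{02}(k)=k(n-k)(g-1),$$
$$kd-n\beta_{01}(k)=\sigma_k\quad(k\le n'),\qquad kd-n\beta_{12}(k)=\sigma_k\quad(k\ge n').$$
The value of $s_k(E)$ follows from (0,1) i). The statement on inclusions follows because $U_{t,k}(n,d)$ is closed. ∎

## 4 Proof of the result for flags.

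We use situation (B) of section 2. Let $\mathcal P$ be the stack of bundles with two flags $E_\bullet,E'_\bullet$ of type $\alpha$ that agree on $D$. The scheme in (0,3) is a generic fiber of the first projection $\mathcal P\to\mathcal B$.

For a partition $\Pi$ into intervals, let $\mathfrak h_\Pi\subset\mathcal End(E)$ be the stabiliser of those $E_i$ for which $i$ ends an interval. Put $V_\Pi=\mathfrak h_\Pi/\mathfrak h\subset V$. This bundle is filtered with quotients $\mathcal Hom(E_i/E_{i-1},E_j/E_{j-1})$, for $i<j$ in a common interval. Hence $\chi(V_\Pi(-D))=\rho_\delta(\Pi)$.

**(4,1) Proposition.** *Assume characteristic zero. Let $Z$ be a component of $\mathcal P$ dominating $\mathcal B$ by the first projection. The generic fiber of $Z\to\mathcal B$ has dimension $\rho_\delta$. Moreover, there is a partition $\Pi$ with $\rho_\delta(\Pi)=\rho_\delta$ such that $E'_i=E_i$ throughout $Z$ whenever $i$ ends an interval of $\Pi$.*

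Proof: Consider the map $E_\bullet\mapsto(E,E_\bullet|_D)$. As $\mathcal B$ is smooth, generic smoothness shows that this map is smooth over a dense open substack $\mathcal M$ of the reduced closure of its image. Let $\mathcal B^\circ$ be the inverse image of $\mathcal M$. The part of $\mathcal P$ over $\mathcal B^\circ$ is $\mathcal B^\circ\times_{\mathcal M}\mathcal B^\circ$. Both of its projections are smooth, of relative dimension
$$e=h^0(V(-D)).$$
Since $V_\Pi\subset V$ for every $\Pi$, we have $e\ge\rho_\delta$.

Let $S$ be a connected smooth chart of $Z$ over $\mathcal B^\circ$. Two flags in a vector space have a common adapted basis. Apply this over the function field of $C\times S$ and shrink $S$. We obtain frames in which both flags are constant, so $S$ is a framed family for either projection. Put $\mathfrak h'=\mathcal End(E'_\bullet)$, and let $M\subset V$ be the constant subbundle generated by the image of $\mathfrak h'$. We work at a generic $s\in S$.

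Use the second projection first, regarding $E_\bullet$ as a constant section of the flag bundle. The bundles $T$ and $N$ of (2,1) are then $V$ and $M$. An element of $H^0(V(-D))$ deforms $E_\bullet$ while fixing $E$, $E'_\bullet$ and $E_\bullet|_D$. It comes from a tangent vector to $S$, so it is a section of $M$ by (2,1) i). Hence $H^0(V(-D))=H^0(M(-D))$.

Next, repeat the proof of (2,1) ii) with a cocycle in $\mathfrak h'(-D)$. The derivatives $\dot\sigma_a$ vanish on $D$, because the two flags agree on $D$ and $E'_\bullet$ is constant in the given trivialisations. So the surjection $H^1(\mathfrak h'(-D))\to H^1(M(-D))$ is zero. With $h=g-1+\delta\ge0$, we conclude that
$$e=\chi(M(-D)),\qquad\mu_{\min}(M)\ge h .$$

Now use the first projection. By (2,2), $M$ lies in an $\mathfrak h$-stable subbundle $W\subset V$ with $\mu_{\min}(W)\ge h$. The commutator on $\mathcal End(E)$ induces a map $W\otimes W\to V/W$. Let $W^+/W$ be the subbundle generated by its image. By the Jacobi identity, $W^+$ is $\mathfrak h$-stable. By (1,1,1), $\mu_{\min}(W^+/W)\ge2h\ge h$. Repeating this step, we may assume that the inverse image of $W$ in $\mathcal End(E)$ is closed under commutators.

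A Lie subalgebra of $\mathfrak{gl}_n$ containing the stabiliser of a flag is the stabiliser of a subflag. Thus $W=V_\Pi$ for some $\Pi$. As $\mu_{\min}(W/M)\ge h$, we have
$$e=\chi(M(-D))\le\chi(W(-D))=\rho_\delta(\Pi)\le\rho_\delta\le e .$$
So all these numbers are equal.

Finally, $\mathfrak h'\subset\mathfrak h_\Pi$. If $i$ ends an interval of $\Pi$, then $E_i$ is stable under $\mathfrak h'$. It is therefore one of the $E'_j$, and comparing ranks gives $E_i=E'_i$. There are finitely many partitions, so one of them works on a dense subset of $Z$. The conditions $E_i=E'_i$ are closed, so that partition works on all of $Z$. ∎

**Proof of (0,3).** In characteristic $p$, apply (1,3) ii) and (1,4) to $\mathcal P\to\mathcal B$, formed over $R$. Every dominating component of the special fiber lies in the closure of a dominating component in characteristic zero with the same relative dimension. Hence the conclusions of (4,1) hold in characteristic $p$ as well. They give the first two assertions of (0,3).

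By (1,2), the dimension of $\mathcal B$ exceeds that of the stack of bundles of class $(n,d)$ by $\sum_{i<j}\chi(\alpha_i,\alpha_j)$. The codimension formula follows on taking $D=0$. ∎
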